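# Sorting rotated copies: a short proof of the classification of invariant valuations on star bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villanueva proved that every nonnegative, radial continuous, rotation invariant valuation on star bodies that vanishes at $\{0\}$ has the form $K\mapsto\int_{S^{n-1}}\theta(\rho_K)\,dm$. Tradacete and Villanueva extended this to all real-valued valuations. We give an elementary, self-contained proof of the real-valued theorem in about a page. The key observation is that finitely many suitably rotated copies of any star body can be rearranged, by unions and intersections, into bodies that are all almost balls.

## 1. The theorem and its known proofs

Let $n\ge2$. Let $S=S^{n-1}$ be the unit sphere, $m$ the Lebesgue measure on $S$, and $B$ the closed unit ball of $\mathbb R^n$. A *star body* is a set
$$K=\{rx: x\in S,\ 0\le r\le\rho_K(x)\},$$
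where the *radial function* $\rho_K:S\to[0,\infty)$ is continuous. The set $\mathcal S_0^n$ of star bodies carries the *radial metric* $\|\rho_K-\rho_L\|_\infty$.

A map $V:\mathcal S_0^n\to\mathbb R$ is a *valuation* if
$$V(K\cup L)+V(K\cap L)=V(K)+V(L)\qquad(K,L\in\mathcal S_0^n).$$
It is *radial continuous* if it is continuous in the radial metric. It is *rotation invariant* if $V(RK)=V(K)$ for all $K\in\mathcal S_0^n$ and $R\in SO(n)$.

**Theorem.** *A map $V:\mathcal S_0^n\to\mathbb R$ is a radial continuous, rotation invariant valuation if and only if there is a continuous function $\theta:[0,\infty)\to\mathbb R$ such that*
$$V(K)=\int_S\theta(\rho_K(x))\,dm(x)\qquad\text{for all }K\in\mathcal S_0^n.$$
*In that case $\theta(r)=V(rB)/m(S)$. In particular, $\theta\ge0$ if $V\ge0$, and $\theta(0)=0$ if $V(\{0\})=0$.*

### Previous work

Klain [2, 3] initiated the study of rotation invariant valuations on star sets. He allowed radial functions in $L^n(S)$. A valuation can then be evaluated on indicator functions, which yields a measure directly. This is not possible when radial functions must be continuous.

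Villanueva [9, Theorem 1.1] proved the representation above for $V\ge0$ with $V(\{0\})=0$, and the converse for every continuous $\theta$. His proof first constructs a family of outer measures that control $V$. It then constructs a family of regular contents and their associated measures. Finally, it recovers $V$ by a level-set approximation using lattice partitions of unity.

Tradacete and Villanueva [7] removed the two extra hypotheses. They proved a Jordan-type decomposition $V-V(\{0\})=V^+-V^-$ and applied [9] to both parts.

In [8] the same authors obtained an integral representation without assuming invariance. That proof uses the measures of [9], the extension of $V$ to bounded Borel star sets from [7], and a proof that $V$ is uniformly continuous on bounded sets. Older representation theorems for additive functionals on spaces of continuous functions assume this uniform continuity; see [8, §1.1]. The recent classification of measure-valued valuations [1] builds on the same constructions.

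### What is new

The Theorem is due to [7, 9], and the contribution of this note is its proof. The earlier proofs known to me all construct measures from $V$. The proof below constructs none, and it needs no extension or decomposition of $V$, no partitions of unity, and no uniqueness theorem for invariant measures. It uses only sorting, one counting argument (Lemma 2), and elementary compactness. It also shows that continuity is needed only at the balls $rB$, $r\ge0$ (Section 3).

The new ingredients are Lemma 2 and its use together with sorting. The sorting identity itself (Lemma 1) is classical; see [5] for a general treatment of order statistics in lattices. The use of a configuration of extremal size was suggested by the construction of Haar measure from minimal $\varepsilon$-nets [4, §1]. The overall plan is a lattice analogue of Hadwiger's characterization of mean width, in which Minkowski averages of rotated copies of a convex body approach a ball [6, §3.3]. The final passage to a constant limit also occurs in [7, Lemma 3.1]. No result from these sources is assumed.

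## 2. The proof

Identify a star body with its radial function. Then $\mathcal S_0^n$ becomes the set $C_+$ of nonnegative continuous functions on $S$, with the supremum norm $\|\cdot\|$. Union and intersection become the pointwise maximum $\vee$ and minimum $\wedge$, and the ball $rB$ becomes the constant function $r\mathbf 1$. Thus a valuation is a map $W:C_+\to\mathbb R$ satisfying
$$W(g\wedge h)+W(g\vee h)=W(g)+W(h).\tag{1}$$
The *rotated copies* of $f\in C_+$ are the functions $f\circ R$ with $R\in SO(n)$.

Given $f_1,\dots,f_N\in C_+$ and $x\in S$, let
$$u_1(x)\le u_2(x)\le\dots\le u_N(x)$$
be the numbers $f_1(x),\dots,f_N(x)$ in increasing order, with multiplicity. We call the functions $u_1,\dots,u_N$ the *order statistics* of $f_1,\dots,f_N$.

**Lemma 1.** *The order statistics belong to $C_+$, and every valuation $W$ satisfies*
$$\sum_{k=1}^N W(u_k)=\sum_{i=1}^N W(f_i).$$

*Proof.* In a list of functions from $C_+$, replace two adjacent entries $g,h$ by $g\wedge h,\ g\vee h$. The entries stay in $C_+$, and their values at each point are only permuted. By (1), the sum of $W$ over the list does not change.

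Start with $f_1,\dots,f_N$ and make this replacement successively in positions $(1,2),(2,3),\dots,(N-1,N)$. At every point this carries the largest value to the last position, so the last entry is now $u_N$. Repeating the procedure with the first $N-1$ entries, and so on, produces the list $u_1,\dots,u_N$. ∎

**Lemma 2.** *For every $f\in C_+$ and $\delta>0$ there are rotated copies $f_1,\dots,f_N$ of $f$, with $N\ge1$, whose order statistics satisfy*
$$\max u_k-\min u_k\le\delta\qquad(k=1,\dots,N).$$

*Proof.* Call a list of rotated copies of $f$ *separated* if any two of its entries are at distance greater than $\delta$. Since $f$ is uniformly continuous, the map $R\mapsto f\circ R$ is continuous on the compact group $SO(n)$. The set of rotated copies is therefore covered by finitely many balls of radius $\delta/2$, and each of these contains at most one entry of a separated list. So we may choose a separated list $f_1,\dots,f_N$ of the **greatest possible length** $N\ge1$.

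Suppose that $u_k(y)-u_k(x)>\delta$ for some $k$ and some $x,y\in S$. By the definition of $u_k$, there are sets $I,J\subset\{1,\dots,N\}$ with $|I|=k$ and $|J|=N-k+1$ such that
$$f_i(x)\le u_k(x)\quad(i\in I),\qquad f_j(y)\ge u_k(y)\quad(j\in J).$$
Choose a rotation $R$ with $Rx=y$, and consider the list of rotated copies of $f$ made of the two groups
$$f_i\quad(i\in I)\qquad\text{and}\qquad f_j\circ R\quad(j\in J).$$
The first group is separated. So is the second, because composition with $R$ preserves distances. For $i\in I$ and $j\in J$, evaluation at $x$ gives
$$\|f_j\circ R-f_i\|\ \ge\ f_j(y)-f_i(x)\ \ge\ u_k(y)-u_k(x)\ >\ \delta.$$
The whole list is therefore separated. Its length is $k+(N-k+1)=N+1$, which contradicts the choice of $N$. ∎

**Proof of the Theorem.** For continuous $\theta:[0,\infty)\to\mathbb R$, put
$$\Phi_\theta(f)=\int_S\theta(f(x))\,dm(x).$$
This is a valuation, because $\theta(g\wedge h)+\theta(g\vee h)=\theta(g)+\theta(h)$ pointwise. It is rotation invariant because $m$ is. It is continuous because $\theta$ is uniformly continuous on bounded intervals. Also, $\Phi_\theta(r\mathbf 1)=m(S)\theta(r)$. This proves the "if" direction and the formula for $\theta$.

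Conversely, let $V$ be a continuous, rotation invariant valuation. The function $\theta(r)=V(r\mathbf 1)/m(S)$ is continuous, so
$$W=V-\Phi_\theta$$
is a continuous, rotation invariant valuation that vanishes on all constant functions. Fix $f\in C_+$. We must show that $W(f)=0$.

For each integer $p\ge1$, apply Lemma 2 with $\delta=1/p$. By invariance and Lemma 1,
$$W(f)=\frac1N\sum_{i=1}^N W(f_i)=\frac1N\sum_{k=1}^N W(u_k).$$
Hence one of the $u_k$, which we call $h_p$, satisfies
$$|W(f)|\le|W(h_p)|.\tag{2}$$
The number $c_p=\min h_p$ lies in $[\min f,\max f]$, and $\|h_p-c_p\mathbf 1\|\le1/p$. Along a subsequence, $c_p$ converges to some $c$ in this interval. Along that subsequence $h_p\to c\mathbf 1$ uniformly, so $W(h_p)\to W(c\mathbf 1)=0$. By (2), $W(f)=0$. ∎

*Remark.* For $n=1$, invariance must be understood with respect to $O(1)$, since otherwise $V(K)=\rho_K(1)$ is a counterexample. With $O(1)$ in place of $SO(n)$, the proof is unchanged.

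## 3. A by-product

The proof evaluates $V$ only on constants and on functions obtained from rotated copies of $f$ by finitely many maxima and minima. It uses continuity only at constants. It therefore gives the following more general statement.

**Proposition.** *Let a compact group $G$ act continuously and transitively on a compact metric space $X$, and let $\mu$ be a $G$-invariant Borel probability measure on $X$. Let $T\subset\mathbb R$ be an interval. Let $\mathcal L$ be a $G$-invariant set of continuous functions $X\to T$ that is closed under $\vee$ and $\wedge$ and contains $t\mathbf 1$ for every $t\in T$. Suppose that $V:\mathcal L\to\mathbb R$ is a $G$-invariant valuation that is continuous in the supremum norm at each constant function. Then*
$$V(f)=\int_X V\big(f(x)\mathbf 1\big)\,d\mu(x)\qquad\text{for all }f\in\mathcal L.$$

*Proof.* The replacements in Lemma 1 stay inside $\mathcal L$. Lemma 2 uses only that the orbit of $f$ is compact, that the group preserves the supremum norm, and that it acts transitively on points. All three facts hold for $G$.

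The function $\theta(t)=V(t\mathbf 1)$ is continuous on $T$. Hence $W(f)=V(f)-\int_X\theta(f)\,d\mu$ is an invariant valuation on $\mathcal L$ that vanishes and is continuous at each constant function. Since $[\min f,\max f]\subset T$ for $f\in\mathcal L$, the last paragraph of the proof of the Theorem gives $W=0$. ∎

In particular, a rotation invariant valuation on $\mathcal S_0^n$ that is continuous at the balls $rB$, $r\ge0$, is continuous everywhere. The Theorem also remains true if $SO(n)$ is replaced by any closed subgroup acting transitively on $S$, or if the domain is restricted to star bodies with Lipschitz radial function, still with the radial metric.

## References

1. J. S. Ibáñez-Marcos, M. Ludwig, P. Tradacete and I. Villanueva, *Measure-valued valuations on star bodies*, arXiv:2606.30538 (2026).
2. D. A. Klain, *Star valuations and dual mixed volumes*, Adv. Math. 121 (1996), 80–101.
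3. D. A. Klain, *Invariant valuations on star-shaped sets*, Adv. Math. 125 (1997), 95–113.
4. V. D. Milman and G. Schechtman, *Asymptotic Theory of Finite Dimensional Normed Spaces*, Lecture Notes in Math. 1200, Springer, 1986.
5. I. Pinelis, *Generalized semimodularity: order statistics*, arXiv:1902.05520 (2019).
6. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
7. P. Tradacete and I. Villanueva, *Radial continuous valuations on star bodies*, J. Math. Anal. Appl. 454 (2017), 995–1018; see arXiv:1611.03345 and arXiv:1605.02042.
8. P. Tradacete and I. Villanueva, *Continuity and representation of valuations on star bodies*, Adv. Math. 329 (2018), 361–391; arXiv:1709.08959.
9. I. Villanueva, *Radial continuous rotation invariant valuations on star bodies*, Adv. Math. 291 (2016), 961–981; arXiv:1503.06064.
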